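# Four Brownian predators suffice: a short proof without eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brownian prey on a line is pursued by $n$ independent Brownian predators, all starting on the same side of it. The expected capture time is finite if and only if $n\ge4$. The known proofs for $n=4$ rest on delicate lower bounds for a spherical Dirichlet eigenvalue. We give a short proof that uses one explicit harmonic function and the log-concavity of the predators' conditional positions at the moment of capture. Every computation can be done by hand.

## 1. Introduction

Let $x_0,x_1,\dots,x_n$ be independent standard Brownian motions on $\mathbb R$, with $x_0(0)=1$ and $x_1(0)=\dots=x_n(0)=0$. Write $Y_j=x_0-x_j$ for the gap between the prey and the $j$th predator. The capture time is
$$\tau_n=\inf\{t\ge 0: Y_j(t)=0\text{ for some }1\le j\le n\}.$$
It is almost surely finite.

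**Theorem.** $\mathbb E\tau_n<\infty$ *if and only if* $n\ge4$.

### Previous results

Bramson and Griffeath [3] showed that the mean is infinite for $n\le3$ and conjectured that it is finite for $n\ge 4$. Li and Shao [8] proved finiteness for $n\ge5$.

Ratzkin and Treibergs [10] settled $n=4$. They use DeBlassie's exit-time asymptotics [6] to reduce the problem to showing that a spherical tetrahedron has first Dirichlet eigenvalue greater than $8$. They obtain the lower bound $8.0008\ldots$ by a coning construction, numerical evaluation of hypergeometric functions, and a numerical check that a perturbed nodal domain contains a spherical triangle. In [11] they gave a second proof, based on a Payne–Weinberger eigenvalue inequality that they establish for spherical wedges. These are the two proofs known to me.

Recently Biroli [1] gave an exact solution for three predators and computed the tail exponent for four numerically as $1.03226\ldots$, citing [10] for finiteness of the mean.

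### What is new

The contribution of this paper is a new proof for $n=4$. It needs no spectral theory, exit-time asymptotics, special functions, isoperimetric inequality or machine computation. The only numerical estimate is
$$\arctan\sqrt{5/3}<\sqrt{15}/4 .$$

Bounding exit times by means of harmonic functions is classical [5]. The new point is that our harmonic function changes sign on the boundary. Log-concavity of the conditional exit law forces its average to be positive anyway.

### Tools

Besides optional stopping, we use two classical facts. Recall that $f\ge0$ is *log-concave* if $f(\theta x+(1-\theta)y)\ge f(x)^\theta f(y)^{1-\theta}$ for $0<\theta<1$. Products and pointwise limits of log-concave functions are log-concave, and their superlevel sets are convex.

**Prékopa's theorem** [9]. If $G(y,b)$ is log-concave on $\mathbb R\times\mathbb R^N$, then $y\mapsto\int G(y,b)\,db$ is log-concave.

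**The skew product** [7, §7.15]. A standard Brownian motion $X$ in $\mathbb R^4$, started at a point $X_0\neq0$, can be written as
$$X_t=|X_0|\,e^{\beta(A_t)+A_t}\,\Theta(A_t),\qquad A_t=\int_0^t|X_s|^{-2}\,ds .$$
Here $\beta$ is a standard real Brownian motion started at $0$, and $\Theta$ is an independent Brownian motion on the unit sphere.

Adding predators can only shorten the capture time. So it suffices to prove $\mathbb E\tau_3=\infty$ and $\mathbb E\tau_4<\infty$.

## 2. Three predators

Suppose $\mathbb E\tau_3<\infty$. The gaps have covariation $\langle Y_i,Y_j\rangle_t=(1+\delta_{ij})t$. Stopped at $\tau_3$, they are therefore $L^2$-bounded martingales, and
$$\mathbb E\,Y_i(\tau_3)Y_j(\tau_3)=1+(1+\delta_{ij})\,\mathbb E\tau_3 .$$
For $Q(y)=2(y_1y_2+y_1y_3+y_2y_3)-y_1^2-y_2^2-y_3^2$ this gives $\mathbb E\,Q(Y(\tau_3))=3$. But $Q$ is symmetric and $Q(y_1,y_2,0)=-(y_1-y_2)^2$, so $Q(Y(\tau_3))\le0$. This is a contradiction.

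## 3. An inequality in the plane

Let $\Delta$ be an equilateral triangle centred at the origin, with inradius $\sqrt{5/2}$. Write $|K|$ for area, and put
$$w(q)=\frac{3-q}{q^3}.$$

**Lemma.** *There is a constant $c>0$ such that*
$$\int_K w(a+|\xi|^2)\,d\xi\ \ge\ c\,|K|$$
*for every $a\in[3/4,2]$ and every convex set $K\subset\Delta$ that is invariant under rotation by $120^\circ$ about the origin.*

*Proof.* **Reduction to $a=2$.** With $q=a+|\xi|^2$,
$$\frac{\partial}{\partial a}\Big(a\,w(a+|\xi|^2)\Big)=-\frac{q^2-(2a+3)q+9a}{q^4}<0,$$
because the discriminant $4a^2-24a+9$ is negative on $[3/4,2]$. Hence $w(a+|\xi|^2)\ge\frac2a\,k(\xi)$, where
$$k(\xi)=w(2+|\xi|^2)=\frac{1-|\xi|^2}{(2+|\xi|^2)^3}.$$
Since $2/a\ge1$, it suffices to prove $\int_Kk\ge c|K|$.

We may assume $|K|>0$. Then the origin is an interior point of $K$. If the boundary of $K$ is given in polar coordinates by $R=R(\varphi)$, integration along rays gives
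$$\int_Kk=\int_0^{2\pi}m(R)\,\frac{R^2}{2}\,d\varphi,\qquad m(R)=\frac{4-R^2}{8(2+R^2)^2}.\tag{1}$$

**The whole triangle.** On each of the six half-sides of $\Delta$ we have $R^2=\frac52\sec^2\varphi$, where $\varphi\in[0,\pi/3]$ is measured from the normal to the side. Substituting $\tan\varphi=\sqrt3\,s$ in (1) gives
$$I:=\int_\Delta k=\frac{5\sqrt3}{8}\int_0^1\frac{1-5s^2}{(3+5s^2)^2}\,ds
=\frac{\sqrt5}{24}\left(\frac{\sqrt{15}}4-\arctan\sqrt{\frac53}\right).$$
The last step uses
$$\frac{1-5s^2}{(3+5s^2)^2}=\frac23\,\frac{d}{ds}\Big(\frac{s}{3+5s^2}\Big)-\frac1{3(3+5s^2)}.$$
By concavity of $\arctan$ on $[0,\infty)$,
$$\arctan\sqrt{5/3}\le\frac\pi4+\frac{\sqrt{5/3}-1}{2}<0.8+0.15<\frac{\sqrt{15}}{4}.$$
Thus $I>0$.

**General $K$.** Fix $r\in(0,1)$ so close to $1$ that $\int_{r\le|\xi|\le1}k\le I/2$.

Suppose first that $K$ contains the disc $\{|\xi|<r\}$. Since $k$ is positive only inside the unit disc, $\int_{\Delta\setminus K}k\le I/2$. Hence
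$$\int_Kk\ge \frac I2\ge\frac{I}{2|\Delta|}\,|K|.$$

Otherwise $K$ misses a point of that disc. By convexity, $K$ lies in a half-plane $\{\xi\cdot e\le r\}$ with $|e|=1$. By rotation invariance, it lies in an equilateral triangle with centre $0$ and inradius $r$. That triangle has circumradius $2r$, so $R(\varphi)\le2r<2$ for all $\varphi$. Since $m$ is positive and decreasing on $[0,2)$, formula (1) gives $\int_Kk\ge m(2r)|K|$.

The lemma follows with $c=\min\{I/(2|\Delta|),\,m(2r)\}$. $\square$

## 4. Four predators

Write $\tau=\tau_4$ and $\bar x=(x_1+\dots+x_4)/4$, and put
$$U=\tfrac{2}{\sqrt5}(x_0-\bar x),\qquad V=(x_1-\bar x,\dots,x_4-\bar x).$$
The process $U$ is a standard real Brownian motion. The process $V$ is the orthogonal projection of $(x_1,\dots,x_4)$ onto the three-dimensional space of vectors with sum zero, so it is independent of $(x_0,\bar x)$. Therefore $X=(U,V)$ is a standard four-dimensional Brownian motion, started at $(2/\sqrt5,\,0)$.

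Since $Y_j=\frac{\sqrt5}{2}U-V_j$, the time $\tau$ is the exit time of $X$ from an open cone with apex $0$. In terms of the gaps and their sum $S=Y_1+\dots+Y_4$,
$$U=\frac{S}{\sqrt{20}},\qquad |V|^2=\sum_{j=1}^4Y_j^2-\frac{S^2}{4}.\tag{2}$$

### Step 1. It suffices to bound a negative moment

In the skew product, $\sigma=A_\tau$ is the exit time of $\Theta$ from the spherical section of the cone. It is therefore independent of $\beta$. Moreover,
$$|X_\tau|=|X_0|\,e^{\beta(\sigma)+\sigma},\qquad \tau=|X_0|^2\int_0^\sigma e^{2\beta(s)+2s}\,ds .$$
For fixed $s$, both $e^{-4\beta(s)-4s}$ and $e^{2\beta(s)+2s}$ have mean $e^{4s}$. Conditioning on $\sigma$ gives the following identity in $[0,\infty]$:
$$|X_0|^4\,\mathbb E|X_\tau|^{-4}=\mathbb E\,e^{4\sigma}=1+\frac{4\,\mathbb E\tau}{|X_0|^2}.\tag{3}$$
Since $|X_\tau|\ge U_\tau\ge0$, it remains to show that $\mathbb E\,U_\tau^{-4}<\infty$.

### Step 2. The conditional law of the gaps is log-concave

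This is a standard application of Prékopa's theorem to killed Brownian motion, in the manner of Brascamp and Lieb [4].

Condition on the whole paths $x_0$ and $x_4$. This fixes their first meeting time $t\in(0,\infty)$, while $x_1,x_2,x_3$ remain independent Brownian motions. Almost surely none of these three equals $x_0$ at time $t$. By symmetry, exactly one predator makes the capture, almost surely. It is the fourth if and only if $x_j<x_0$ on $[0,t]$ for $j=1,2,3$.

Write $x_1(s)=b(s)+\frac st x_1(t)$, where $b$ is a Brownian bridge on $[0,t]$ independent of $x_1(t)$. Restricted to the event that $x_1<x_0$ on $[0,t]$, the gap $Y_1(t)$ has the conditional sub-probability density
$$f(y)=\frac{e^{-(x_0(t)-y)^2/(2t)}}{\sqrt{2\pi t}}\;
\mathbb P_b\Big(b(s)+\tfrac st\big(x_0(t)-y\big)<x_0(s)\ \text{ for all }s\in[0,t]\Big).$$
Here $\mathbb P_b$ averages over $b$ only. The function $f$ is bounded and vanishes for $y\le0$.

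It is also log-concave. To see this, replace "$<x_0(s)$" by "$\le x_0(s)-\delta$", and impose this condition at only finitely many times in $(0,t)$. These constraints define a convex set, jointly in $y$ and the corresponding values of $b$. Those values have a Gaussian density, so the modified probability is log-concave in $y$ by Prékopa's theorem. Now let the finite sets increase to a dense subset of $(0,t)$, and then let $\delta\downarrow0$. By continuity of the paths, the limit is the probability appearing in $f$. The Gaussian factor is log-concave as well, so $f$ is log-concave.

By conditional independence and the symmetry among the predators, every bounded measurable symmetric function $F$ on $[0,\infty)^4$ satisfies
$$\mathbb E\,F(Y(\tau))=4\,\mathbb E\int_{(0,\infty)^3}F(y_1,y_2,y_3,0)\,f(y_1)f(y_2)f(y_3)\,dy.\tag{4}$$
The expectation on the right is over $x_0$ and $x_4$, on which $f$ depends.

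### Step 3. A harmonic function with positive mean at capture

On $\mathbb R\times\mathbb R^3$, minus the origin, let
$$H(u,v)=\frac12\,\frac{\partial^2}{\partial u^2}\,\frac1{u^2+|v|^2}=\frac{3u^2-|v|^2}{(u^2+|v|^2)^3}.$$
This is a derivative of the Newtonian kernel of $\mathbb R^4$, so it is harmonic. Fix $\varepsilon>0$. For $u\ge0$ we have $|H(u+\varepsilon,v)|\le3\varepsilon^{-4}$. We claim that, with $c$ as in the Lemma,
$$\mathbb E\,H(U_\tau+\varepsilon,V_\tau)\ \ge\ \frac{9c}{16}\,\mathbb E\,(U_\tau+\varepsilon)^{-4}.\tag{5}$$

By (2),
$$F=H(U+\varepsilon,V)-\frac{9c}{16}(U+\varepsilon)^{-4}$$
is a bounded symmetric function of the nonnegative gaps. By (4), it suffices to show that the integral of $F(y_1,y_2,y_3,0)f(y_1)f(y_2)f(y_3)$ is nonnegative over each triangle $\{y\in(0,\infty)^3:y_1+y_2+y_3=S\}$.

Fix $S>0$, and parametrize this triangle by
$$y_j=S\Big(\frac13+\frac{\xi_j}{\sqrt{15}}\Big),\qquad \xi_1+\xi_2+\xi_3=0 .$$
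The conditions $y_j>0$ become $\xi_j>-\sqrt{5/3}$. In the plane $\xi_1+\xi_2+\xi_3=0$ they define an equilateral triangle with centre $0$ and inradius $\sqrt{5/3}\cdot\sqrt{3/2}=\sqrt{5/2}$. We identify it with $\Delta$.

By (2) with $y_4=0$, the quantity $U$ is constant on this triangle, and
$$|V|^2=S^2\Big(\frac1{12}+\frac{|\xi|^2}{15}\Big)=\frac{5+4|\xi|^2}{3}\,U^2 .$$
Put $\lambda=U/(U+\varepsilon)\in(0,1)$ and $a=(3+5\lambda^2)/4\in[3/4,2]$. Then
$$(U+\varepsilon)^2+|V|^2=\tfrac43(U+\varepsilon)^2\big(a+|\lambda\xi|^2\big),$$
and therefore
$$F=\frac{9}{16}\,(U+\varepsilon)^{-4}\Big(w\big(a+|\lambda\xi|^2\big)-c\Big).$$

The function $g(\xi)=f(y_1)f(y_2)f(y_3)$ is bounded and log-concave. It is invariant under cyclic permutation of the coordinates, which is rotation by $120^\circ$. So for each $h>0$ the set $K_h=\{\xi\in\Delta:g(\xi)>h\}$ is convex and invariant under this rotation. The same holds for $\lambda K_h\subset\Delta$. Writing $g=\int_0^\infty\mathbf 1_{K_h}\,dh$ and applying the Lemma to $\lambda K_h$, we obtain
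$$\int_\Delta\Big(w\big(a+|\lambda\xi|^2\big)-c\Big)g(\xi)\,d\xi
=\lambda^{-2}\int_0^\infty\!\!\int_{\lambda K_h}\Big(w\big(a+|\eta|^2\big)-c\Big)\,d\eta\,dh\ \ge\ 0 .$$
This proves (5).

### Step 4. Optional stopping

Since $U\ge0$ up to time $\tau$, the process $H(U_{t\wedge\tau}+\varepsilon,V_{t\wedge\tau})$ is a bounded martingale. So the left side of (5) equals $H(U_0+\varepsilon,0)=3(U_0+\varepsilon)^{-4}$. Letting $\varepsilon\downarrow0$, monotone convergence gives
$$\mathbb E\,U_\tau^{-4}\le\frac{16}{3c}\,U_0^{-4}<\infty.\tag{6}$$
By (3), $\mathbb E\tau_4<\infty$. Together with Section 2, this proves the Theorem. $\blacksquare$

**Remark.** The proof is effective. At capture $|X_\tau|^2\ge\frac83U_\tau^2$, so (3) and (6) give $1+5\,\mathbb E\tau_4\le 3/(4c)$. Since $I=0.00526\ldots$ and $|\Delta|=15\sqrt3/2<13$, the choice $r^2=19/20$ shows that the Lemma holds with $c=1/5000$. This gives the crude but explicit bound $\mathbb E\tau_4<750$. For an application of the finiteness of $\mathbb E\tau_4$ to reflecting Brownian motion, see Bramson [2].
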